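\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\CP}{\operatorname{CP}}

\title{The Limits of One-Shot Aggregation for Massive Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how finely a regression dataset can be divided before \emph{every} one-shot aggregation procedure fails. Suppose that $s$ machines hold $n$ observations each, and that the design is Gaussian with an unknown, well-conditioned covariance. With $d$ features there is a sharp transition at $n=d$. Above it, one vector per machine yields the full-data rate. Below it, each machine must send order $nd$ bits, which is the size of its raw data. With fewer bits, any aggregated credible ball of the oracle radius has worst-case coverage tending to zero. For $n\le d^{1-\epsilon}$ and budgets $d\lesssim b\le nd$, the minimax risk is of order $\min\{1,d^2/(sb)\}$. In nonparametric regression with smoothness $\alpha$ and effective dimension $d_N$, we find the order of the communication needed for the oracle rate at every $s$. It is $d_N$ when $n\gtrsim d_N$, and $d_N\max\{1,n^{1-2\alpha}\}$ when $n\ll d_N$.
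\end{abstract}

\section{Introduction}

A dataset that is too large for one computer is often split at random among $s$ machines. Each machine reports once, and a center combines the reports. Averaged ridge regression \cite{ZDW15,DS20}, consensus Monte Carlo \cite{Scott16} and barycenters of subset posteriors \cite{SLD18} all have this one-shot form. Shang, Hao and Cheng \cite{SHC19} showed that a suitable aggregation of local Gaussian process posteriors produces a credible ball with frequentist coverage and the same radius as the full-data, or oracle, ball; see also \cite{HHS22}. Their theory requires that $s$ not grow too fast, and in their simulations coverage collapses once $s$ passes a threshold.

How many divisions can be afforded is a central question in this literature. Critical values of $s$ are known for averaged splines and kernel ridge regression \cite{SC17,LSC18}, and the efficiency of averaged least squares is known exactly \cite{DS21}. Each of these results concerns a particular algorithm. Lower bounds that cover all algorithms \cite{ZDJW13,BGMNW16,ZL18,SvZ20,CW22,YGH25} take the design or its distribution as known. In their dense estimation problems a message of about the effective dimension is enough, so they give no reason to restrict $s$. Is the restriction a defect of existing methods, or a property of the problem? If it is real, where does it set in, and what does it cost to go beyond it?

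We answer these questions for Gaussian designs with unknown covariance. Let $n$ be the local sample size and $N=ns$. With $d$ features, the critical number of machines is $N/d$, with constant one. Beyond it, no one-shot procedure can compress the local data by more than a constant factor and still attain the oracle rate (Theorem \ref{thm:finite}). This holds even if the design covariance is known to be within one percent of the identity. For a Sobolev class of smoothness $\alpha$, the answer depends on $\alpha$ (Theorem \ref{thm:np}). If $\alpha<1/2$, the cost jumps polynomially when $s$ crosses $N^{2\alpha/(2\alpha+1)}$. If $\alpha\ge1/2$, there is no jump. The lower bounds are statements about coverage, and they apply to any aggregated posterior, whatever the priors and the combination rule (Corollary \ref{cor:bayes}).

The closest earlier result is due to Arjevani and Shamir \cite{AS15}. They proved that one-round minimization of a sum of quadratics can require order $d^2$ bits. Their local objectives are chosen adversarially, and they point out that their bounds do not apply to randomly partitioned data. Under random partitioning such a bound is false for $n>d$, so a proof must detect the transition. One-shot lower bounds for general smooth losses in fixed dimension appear in \cite{SSG21}.

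Our proof uses the van Trees method \cite{GL95} and the bound of Barnes, Han and \"Ozg\"ur \cite{BHO20} on the Fisher information of a short message. The new ingredient is a random nuisance direction whose local posterior mean interpolates the local responses. We build it from the Wishart integration-by-parts identity \cite{Haff79}. Polynomials in an unknown covariance also drive the analysis of undersampled regression in \cite{KV18}. Our matching upper bounds use familiar devices: a one-step correction \cite{SSZ14,JLY19} and unlabeled covariates \cite{CLZ17}.

Section \ref{sec:ill} illustrates the obstruction, Section \ref{sec:frame} sets up the model, and Section \ref{sec:main} states the results. All proofs are in the Appendix.

\section{The Barrier to Aggregation: An Illustration}\label{sec:ill}

This section is informal and is not used in the proofs. Consider linear regression with coefficient $\theta\in\R^d$ and design covariance $\Sigma$.

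\subsection{Two natural messages}

If $n\ge2d$, each machine can send its least squares estimate. These estimates are unbiased, and their average has risk of order $d/N$. The matrix $\Sigma$ cancels locally and is never transmitted.

If $n<d$, each machine can still send the average of its vectors $x_iy_i$, which is unbiased for $\Sigma\theta$. The center must then remove $\Sigma$. Estimating $\Sigma$ from $m$ raw covariate vectors per machine costs order $md$ bits and adds order $d/(sm)$ to the risk. The oracle rate $d/N$ is reached only when $m\asymp n$.

The difficulty is to exclude every other message. For instance, a machine might combine ridge estimates at many penalties so that $\Sigma$ nearly cancels.

\subsection{A direction that no machine can locate}

Split the features into blocks of sizes $p$ and $q$, with $p>n$. Let $X$ be the first block of the local design and $Y$ the local responses. We let the second block be $XB+Y\zeta^\top+\eta$, with standard Gaussian noise $\eta$. Then $\zeta$ is the second block of $\theta$, and $B$ is a nuisance parameter.

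Move $\zeta$ in a direction $e$, and move $B$ in the direction $-ve^\top$ for some $v\in\R^p$. The score of this perturbation is
\[
w^\top\eta e,\qquad w=Y-Xv .
\]
A machine that knew $w$ would report the $q$ numbers $\eta^\top w$. But $v$ may depend on the unknown law of $(X,Y)$. We choose it so that its posterior mean given the local data satisfies $X\,\E(v\mid X,Y)\approx Y$. This is possible because $n<p$. The machine's best guess of $w$ is then nearly zero, and its uncertainty is spread over all $n$ directions. To be useful for the true $w$, the message has to describe a fixed fraction of the $n\times q$ matrix $\eta$.

\section{A Framework Based on General One-Shot Procedures}\label{sec:frame}

The data are $N=ns$ independent copies of $(x,y)$, where
\begin{equation}\label{model}
y=f(x)+\varepsilon,\qquad f(x)=\sum_{l}\theta_l\,x^{(l)},\qquad x\sim N(0,\Sigma),\quad\varepsilon\sim N(0,1),
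\end{equation}
and $x$ and $\varepsilon$ are independent. The feature sequence $x=(x^{(l)})$ may be finite or infinite. Both $\theta$ and $\Sigma$ are unknown. Throughout, $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$ for a fixed $\kappa>1$, which may be arbitrarily close to one. The Euclidean norm $\|\theta\|$ is therefore equivalent to the $L^2$ norm of $f$. We consider two classes of pairs $(\theta,\Sigma)$:
\[
\mathcal M_d:\ \ \theta\in\R^d,\ \|\theta\|\le1;\qquad\qquad
\mathcal S_\alpha:\ \ \sum_{l\ge1}l^{2\alpha}\theta_l^2\le1\quad(\alpha>0).
\]
The class $\mathcal S_\alpha$ is the Sobolev ball matched to the Gaussian process prior with kernel $\sum_l l^{-1-2\alpha}x^{(l)}\tilde x^{(l)}$. By the \emph{oracle rate} we mean the full-data minimax rate. It is $\sqrt{d/N}$ on $\mathcal M_d$ when $N\ge d$, and on $\mathcal S_\alpha$ it is
\[
r_N=d_N^{-\alpha}=\sqrt{d_N/N},\qquad\text{where } d_N=N^{1/(2\alpha+1)} .
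\]

In a \emph{one-shot procedure}, machine $j$ computes a binary string $M_j$ from its $n$ observations, its private randomness, and a public random variable $U$ independent of the data. For each $j$ and each value of $U$, the possible strings form a prefix-free set. The center outputs $\hat\theta=\hat\theta(M_1,\dots,M_s,U)$. The procedure has \emph{budget} $b$ on a class if the lengths satisfy
\[
\sum_{j=1}^s\E\,\ell(M_j)\le sb
\]
for every member of the class. Fixed-length messages of $b$ bits are a special case. Computation is unrestricted, and the machines may follow different rules. The \emph{risk} is $\E\|\hat\theta-\theta\|^2$, and the worst-case coverage probability at radius $r$ is
\[
\CP(r;\mathcal M)=\inf_{(\theta,\Sigma)\in\mathcal M}\Prob(\|\hat\theta-\theta\|\le r).
\]

For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\kappa$, $\alpha$ and a fixed $\epsilon\in(0,1)$.

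\section{Main Results}\label{sec:main}

Section \ref{sec:lower} gives the inequality from which all our lower bounds follow, and Section \ref{sec:upper} gives the procedures that match them. The remaining subsections draw the consequences.

\subsection{A general coverage inequality}\label{sec:lower}

Let $\mathcal H=\mathcal H(p,q,h,\rho)$ consist of the pairs $(\theta,\Sigma)$ for which the first $p$ coordinates of $\theta$ have norm at most $h$, the next $q$ have norm $\rho$, and any others vanish.

\begin{Theorem}\label{thm:main}
There is a constant $K=K(\kappa,\epsilon)\ge200$ such that the following hold for every one-shot procedure with budget $b$ on $\mathcal H$, where $q\ge2$.
\begin{enumerate}
\item[(i)] Let $p\ge4$, $n\le(1-\epsilon)p$, $q\ge\epsilon p$, $0<h\le1$ and $\rho>0$. Put
\[
\omega=\min\{1-(\epsilon/8)^4,\ 100n/p\}.
\]
Then for every integer $1\le k\le p$,
\begin{equation}\label{eq:main}
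\CP(\rho/2;\mathcal H)\le\frac Kq+K\rho^2\left\{\frac Nq\,\omega^k+\frac{K^k}{h^2}\Big(1+\frac{s(b+q)}{q^2}\Big)\right\}.
\end{equation}
\item[(ii)] Let $p=0$ and $0<\rho\le1/K$, with $n$ arbitrary. Then
\[
\CP(\rho/2;\mathcal H)\le\frac Kq+K\rho^2\,\frac Nq\sqrt{\frac bq}\,.
\]
\end{enumerate}
\end{Theorem}

Part (i) is the main result of the paper. The term $N/q$ reflects the information in the full data. The factor $\omega^k$ says that local computation can isolate only an exponentially small part of it. The rest has to be paid for in bits. Part (ii) is a version of the familiar requirement of one bit per coordinate.

\subsection{Two aggregation procedures}\label{sec:upper}

Both procedures use only the first $d$ features. Vectors are transmitted by dithered rounding on a grid, as described in Section \ref{app:upper}.

\medskip\noindent\emph{Averaging.} Each machine sends its least squares estimate on a grid of width $n^{-1/2}$. The center averages what it receives.

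\medskip\noindent\emph{Corrected averaging.} Let $p=\lfloor n/8\rfloor$ and fix an integer $1\le m\le n$.
\begin{enumerate}
\item[(1)] From its first $\lfloor n/2\rfloor$ observations, machine $j$ computes the least squares estimate on the first $p$ features (zero if $p=0$). It sends this on a grid of width $n^{-1/2}$. Let $\tilde\theta_j$ be the received vector, padded with zeros. The machine also knows $\tilde\theta_j$.
\item[(2)] On the same grid, it sends the mean of $x_i(y_i-x_i^\top\tilde\theta_j)\in\R^d$ over its remaining observations. Let $g_j$ be the received vector.
\item[(3)] It sends $m$ of its feature vectors on a grid of width one.
\item[(4)] The center computes the averages $\bar\theta$ and $\bar g$ of the $\tilde\theta_j$ and the $g_j$. It forms $\hat\Sigma$, the second moment matrix of the $sm$ received feature vectors minus $I/12$. If $sm\ge C_1d$, for a large constant $C_1$, and $\hat\Sigma\succeq I/(2\kappa)$, it outputs $\bar\theta+\hat\Sigma^{-1}\bar g$. Otherwise it outputs $\bar\theta$.
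\end{enumerate}

\begin{Proposition}\label{prop:upper}
Let $\|\theta\|\le1$ and write $\tau_d^2=\sum_{l>d}\theta_l^2$.
\begin{enumerate}
\item[(i)] If $n\ge(1+\epsilon)(d+1)$, averaging has risk at most $C(\tau_d^2+d/N)$. Its expected message length is at most $C\{d+n\tau_d^2+\sum_{l\le d}\log(1+n\theta_l^2)\}$.
\item[(ii)] If $n\le d$, corrected averaging has expected message length at most $Cmd$ and risk at most
\[
C\left\{\tau_d^2+\frac dN+\tau_p^2\min\Big(1,\frac d{sm}\Big)\right\}.
\]
\end{enumerate}
\end{Proposition}

\subsection{The critical number of machines}\label{sec:finite}

\begin{Theorem}\label{thm:finite}
Consider $\mathcal M_d$ with $N\ge d$, and put $\Delta=\min\{nd/b,\,N/d\}$.
\begin{enumerate}
\item[(i)] If $n\ge(1+\epsilon)(d+1)$, a budget of $Cd\log(1+n/d)$ suffices for risk $Cd/N$.
\item[(ii)] If $n\le(1-\epsilon)d$ and $d\le b\le nd$, every procedure with budget $b$ satisfies, for all $r>0$,
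\[
\CP(r;\mathcal M_d)\le\frac Cd+\frac{Cr^2}{(d/N)\,\Delta^{\gamma}},\qquad
\gamma=\max\Big\{c,\ 1-\frac{C}{\log(d/n)}\Big\}.
\]
\item[(iii)] If $n\le d$ and $b\ge Cd$, some procedure with budget $b$ has risk at most $C(d/N)\max(1,\Delta)$.
\end{enumerate}
In particular, if $d\ge C$, $n\le d^{1-\epsilon}$ and $Cd\le b\le nd$, the minimax risk over procedures with budget $b$ is of order $\min\{1,d^2/(sb)\}$.
\end{Theorem}

Suppose that $n/d$ converges to a positive limit and $s\to\infty$. If the limit exceeds one, the oracle rate costs order $d$ bits per machine. If it is below one, the cost is of order $d^2$. In the second case, messages of $O(d)$ bits inflate the risk by a positive power of $\min(d,s)$.

\begin{Remark}
The barrier needs both an unknown $\Sigma$ and a single round. If $\Sigma$ is known, it can replace $\hat\Sigma$ in step (4), and $O(d)$ bits suffice. If a second round is allowed and $2\le n\le d$, run corrected averaging with $m=1$ on half of each subsample. Broadcast the result and use it in place of $\tilde\theta_j$ on the other half. The proof of Proposition \ref{prop:upper}(ii), applied conditionally on the first round, gives risk $C\{d/N+(d/s)^2\}$. This is the oracle rate once $s\ge nd$, and each machine has sent $O(d)$ bits.
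\end{Remark}

\subsection{Nonparametric regression}\label{sec:np}

Consider $\mathcal S_\alpha$ along a sequence with $N\to\infty$. Every such sequence has a subsequence of one of the two types in the definition
\[
b_N^*=\begin{cases}
d_N,&\text{if } n\ge\epsilon d_N,\\[2pt]
d_N\max\{1,n^{1-2\alpha}\},&\text{if } n/d_N\to0 .
\end{cases}
\]

\begin{Theorem}\label{thm:np}
\begin{enumerate}
\item[(i)] A budget of $Cb_N^*$ suffices for risk $Cr_N^2$ on $\mathcal S_\alpha$.
\item[(ii)] If $b=o(b_N^*)$, then $\CP(Lr_N;\mathcal S_\alpha)\to0$ for every fixed $L>0$ and every sequence of procedures with budget $b$.
\item[(iii)] Let $\alpha<1/2$, $n\le d_N$ and $d_N\le b\le d_Nn^{1-2\alpha}$. Put
\[
A=\min\Big\{\frac{d_N}n,\ \Big(\frac{d_Nn^{1-2\alpha}}b\Big)^{1/(2\alpha+2)}\Big\}.
\]
Some procedure with budget $Cb$ has risk at most $CA^{2\alpha}r_N^2$. Every procedure with budget $b$ satisfies, for all $r>0$,
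\[
\CP(r;\mathcal S_\alpha)\le\frac{C}{\sqrt{d_N}}+\frac{r^2\exp\big(C\sqrt{1+\log A}\big)}{A^{2\alpha}r_N^2}.
\]
\end{enumerate}
\end{Theorem}

The factor $n^{1-2\alpha}$ equals $n$ times the squared norm of the part of the signal that one machine cannot resolve. It is bounded exactly when $\alpha\ge1/2$. For $\alpha=1/4$, the cost per machine jumps from $N^{2/3}$ bits to nearly $N$ bits as $s$ crosses $N^{1/3}$. Part (iii) identifies the loss under an insufficient budget up to a factor $A^{o(1)}$.

\subsection{Aggregated posteriors and credible balls}\label{sec:bayes}

An \emph{aggregated posterior} is any probability measure $\hat\Pi$ for $\theta$ computed from $(M_1,\dots,M_s,U)$. An \emph{aggregated ball} is any ball $\hat R$ whose center and radius $\hat r$ are computed from the same variables.

\begin{Corollary}\label{cor:bayes}
Assume one of the following.
\begin{enumerate}
\item[(a)] The class is $\mathcal M_d$, with $d\to\infty$, $N/d\to\infty$, $n\le(1-\epsilon)d$ and $b=o(nd)$. Put $r^*=\sqrt{d/N}$.
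\item[(b)] The class is $\mathcal S_\alpha$, with $N\to\infty$ and $b=o(b_N^*)$. Put $r^*=r_N$.
\end{enumerate}
Then for every fixed $L>0$, with infima taken over the class,
\[
\inf\,\Prob(\theta\in\hat R,\ \hat r\le Lr^*)\to0
\qquad\text{and}\qquad
\inf\,\E\,\hat\Pi\{\theta':\|\theta'-\theta\|\le Lr^*\}\to0 .
\]
\end{Corollary}

In case (a), the full-data posterior under a flat prior has credible balls with exact coverage and radius of order $r^*$. Suppose instead that each machine reports $T$ draws from a local posterior, with $O(\log N)$ bits per coordinate. If $T=o(n/\log N)$, no way of merging the draws gives a valid ball of that radius. A machine needs essentially as many draws as it has observations.

\section{Conclusions}

When the design covariance is unknown, the limit on the number of machines belongs to the problem and not only to particular algorithms. In the $d$-dimensional model, one-shot aggregation compresses the data at no cost in rate when each machine can identify the regression function alone, and it cannot do so otherwise. In the nonparametric model a barrier appears exactly when $\alpha<1/2$.

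We have not treated the window $n/d\to1$, and for $n\asymp d$ we have not found the exact exponent $\gamma$. The lower bounds extend to any class of designs that contains the Gaussian ones. They do not apply to designs with a structured Gram matrix. In the univariate spline model of \cite{SHC19}, for example, a B-spline basis has a banded Gram matrix, which is cheap to transmit.

\appendix
\section{APPENDIX}

We write $W_p(\nu,\Gamma)$ for the law of $G^\top G$, where $G$ has $\nu$ independent $N(0,\Gamma)$ rows in $\R^p$. The following standard facts are used.

\begin{itemize}
\item[(F1)] Let $G$ be a $\nu\times p$ standard Gaussian matrix with $\nu\ge p$. Then $\E\|G\|\le\sqrt\nu+\sqrt p$. With probability at least $1-2e^{-t^2/2}$, its singular values are within $\sqrt p+t$ of $\sqrt\nu$ \cite[Theorem 5.32, Corollary 5.35]{V12}. A standard Gaussian vector in $\R^p$ has norm at most $\sqrt p+t$ with probability at least $1-e^{-t^2/2}$.
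\item[(F2)] If $Z\sim N(0,\Gamma)$, then $\Var\phi(Z)\le\|\Gamma\|\,\E\|\nabla\phi(Z)\|^2$ (the Gaussian Poincar\'e inequality).
\item[(F3)] If $W\sim W_p(\nu,I)$ with $\nu\ge p$, and $\Xi$ is a fixed $n\times p$ matrix of rank $n$, then $(\Xi W^{-1}\Xi^\top)^{-1}\sim W_n(\nu-p+n,(\Xi\Xi^\top)^{-1})$. If $\nu>p+1$, then $\E W^{-1}=I/(\nu-p-1)$ \cite[Section 3.2]{M82}.
\item[(F4)] Take $T\ge Cd$ i.i.d.\ vectors in $\R^d$ with sub-Gaussian norm bounded by a constant. Their empirical second moment matrix is within $1/(2\kappa)$ of its mean, in operator norm, with probability at least $1-2e^{-cT}$ \cite[Remark 5.40]{V12}.
\end{itemize}

\subsection{Proofs in Section \ref{sec:lower}}

Fix a small $\delta=\delta(\kappa)\in(0,1/20]$ and take $K\ge1/\delta$. If $\rho>\delta h$, the right side of \eqref{eq:main} exceeds one. So assume $\rho\le\delta h$, and put
\[
\sigma^2=(1-\rho^2)^{-1}\le2,\qquad\nu=\lceil p/\delta^2\rceil .
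\]

\subsubsection*{The prior}

Let $x'\in\R^p$ and $x''\in\R^q$ be the two blocks of features. Any further features are independent standard normals, which we absorb into the private randomness. Take a positive definite $p\times p$ matrix $\Omega$, a vector $\beta\in\R^p$, a matrix $B\in\R^{p\times q}$, and a vector $\zeta\in\R^q$ with $\|\zeta\|=\rho$. Generate
\begin{equation}\label{eq:family}
x'\sim N(0,\Omega^{-1}),\qquad y\mid x'\sim N(\beta^\top x',\sigma^2),\qquad
x''\mid x',y\sim N(B^\top x'+\zeta y,\ I_q).
\end{equation}
Since $\sigma^{-2}+\|\zeta\|^2=1$, completing the square in $y$ shows that \eqref{model} holds, with unit noise variance and
\[
\theta=\big((1-\rho^2)\beta-B\zeta,\ \ \zeta\big).
\]
Define
\[
\mathcal G=\{(1-2\delta)^2I\preceq\Omega\preceq(1+2\delta)^2I,\ \ \|\beta\|\le3\delta h\}.
\]
Suppose that $\mathcal G$ holds and $\|B\|\le4\delta$. Then the first block of $\theta$ has norm at most $h$. Also, $(x',x'')$ is the image of a standard Gaussian vector in $\R^{p+q+1}$ under a matrix within $20\delta$ of a coordinate projection. For $\delta$ small enough, $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$, and so $(\theta,\Sigma)\in\mathcal H$.

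We take the four parameters to be independent, with
\[
\Omega\sim W_p(\nu,I/\nu),\qquad\beta\sim N(0,\sigma^2h^2\nu^{-1}I),\qquad
\zeta\ \text{uniform on the sphere of radius }\rho .
\]
By (F1), $\Prob(\mathcal G^c)\le3e^{-p/2}<1/2$. Let $\pi_0$ be the density of a $p\times q$ matrix with i.i.d.\ $N(0,\delta^2/(p+q))$ entries. The prior density of $B$ is
\[
\pi\propto\chi^2\pi_0,\qquad\chi(B)=\min\{1,(4-\|B\|/\delta)_+\}.
\]
It is Lipschitz and supported on $\{\|B\|\le4\delta\}$. By (F1) and Markov's inequality, $\int\chi^2\pi_0\ge1/2$. Since $\|\nabla\chi\|_F\le1/\delta$, we get $\E\|\nabla\log\pi(B)\|_F^2\le Cpq(p+q)$. The density $\pi$ is invariant under left multiplication by orthogonal matrices. Hence, for every fixed $v\in\R^p$,
\begin{equation}\label{eq:priorinfo}
\E\|(\nabla\log\pi(B))^\top v\|^2\le Cq(p+q)\|v\|^2 .
\end{equation}
In this subsection $\Prob$ and $\E$ refer to the joint law of parameters, data and messages. We write $\Prob_{\mathcal G}$ and $\E_{\mathcal G}$ for this law conditioned on $\mathcal G$. Under $\Prob_{\mathcal G}$ the model lies in $\mathcal H$ almost surely.

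\subsubsection*{The information in a message}

Machine $j$ holds $X_j\in\R^{n\times p}$, $Y_j\in\R^n$ and the matrix $X_jB+Y_j\zeta^\top+\eta_j$, where $\eta_j\in\R^{n\times q}$ is standard Gaussian. Let $\mathcal F$ be generated by the four parameters, $U$, and all the pairs $(X_j,Y_j)$. Define
\[
\mu_j=\E(\eta_j\mid M_j,\mathcal F),\qquad J_j=\E(\mu_j\mu_j^\top\mid\mathcal F)\in\R^{n\times n}.
\]
Given $\mathcal F$, the $\mu_j$ are independent and centered. The conditional law of $(\eta_j,M_j)$ involves only $(X_j,Y_j,B,\zeta,U)$. Therefore
\begin{equation}\label{eq:key}
J_j\ \text{is a function of }(X_j,Y_j,B,\zeta,U)\text{ alone.}
\end{equation}
Moreover,
\begin{equation}\label{eq:J}
0\preceq J_j\preceq qI_n,\qquad\tr J_j\le2\,\E\{\ell(M_j)\mid\mathcal F\}.
\end{equation}
The first bound is Jensen's inequality. The second is the argument of \cite{BHO20}, which we recall. Given $\mathcal F$, suppose that a message has probability $a>0$ and gives $\mu_j=\mu$. Then
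\[
e^{\|\mu\|_F^2}\le\E\big(e^{\langle\mu,\eta_j\rangle}\mid M_j,\mathcal F\big)\le a^{-1}e^{\|\mu\|_F^2/2},
\]
so $\|\mu\|_F^2\le2\log(1/a)$. Thus $\tr J_j$ is at most twice the conditional entropy of $M_j$. By Kraft's inequality, this entropy is at most the conditional expected length.

\begin{lemma}\label{lem:vt}
Let $v=v(\Omega,\beta)\in\R^p$ be bounded on $\mathcal G$, and put $w_j=Y_j-X_jv$. Then
\[
\CP(\rho/2;\mathcal H)\le\frac3q+\frac{2\rho^2}{q^2}\,\mathcal I,\qquad
\mathcal I=\sum_{j=1}^s\E_{\mathcal G}\,w_j^\top J_jw_j+Cq(p+q)\,\E_{\mathcal G}\|v\|^2 .
\]
The same holds for $p=0$, with $w_j=Y_j$ and no second term in $\mathcal I$.
\end{lemma}

\begin{proof}
Let $e$ be the unit vector in the direction of the second block of $\hat\theta$, chosen arbitrarily if that block vanishes. Put
\[
t=\langle e,\zeta\rangle/\rho,\qquad\bar e=e-t\zeta/\rho .
\]
If $\|\hat\theta-\theta\|\le\rho/2$, then $t^2\ge3/4$. So it suffices to bound $\E_{\mathcal G}t^2$.

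Fix $\Omega$, $\beta$, $U$ and all $(X_j,Y_j)$. These are independent of $(B,\zeta)$, because $\sigma$ depends only on $\rho$. Fix also a value of the message vector, which determines $e$. Its likelihood is a smooth function of $(B,\zeta)$, either positive or identically zero. The gradient of the log-likelihood with respect to the mean matrix $X_jB+Y_j\zeta^\top$ is $\mu_j$.

On the product of $\R^{p\times q}$ and the sphere, consider the vector field
\[
(\dot B,\dot\zeta)=(-t\,v\bar e^\top,\ t\,\bar e).
\]
It moves the $j$th mean matrix with velocity $t\,w_j\bar e^\top$. The component $\dot B$ does not depend on $B$. On the sphere, $t$ has gradient $\bar e/\rho$ and $\bar e$ has divergence $-(q-1)t/\rho$. As $\|\bar e\|^2=1-t^2$, the field has divergence $(1-qt^2)/\rho$.

Multiply the field by the prior density and the likelihood. The divergence of the product integrates to zero. Summing over messages and averaging over the fixed variables gives
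\[
\E_{\mathcal G}\Big\{\frac{1-qt^2}\rho+t\,\bar e^\top S\Big\}=0,\qquad
S=\sum_{j=1}^s\mu_j^\top w_j-(\nabla\log\pi(B))^\top v .
\]
The summands $\mu_j^\top w_j$ are independent and centered given $\mathcal F$, and the last term is $\mathcal F$-measurable. By \eqref{eq:priorinfo}, $\E_{\mathcal G}\|S\|^2\le\mathcal I<\infty$, which also justifies the summation. Therefore
\[
q\,\E_{\mathcal G}t^2\le1+\rho\,(\mathcal I\,\E_{\mathcal G}t^2)^{1/2}
\le1+\frac q2\,\E_{\mathcal G}t^2+\frac{\rho^2\mathcal I}{2q}.
\]
So $\E_{\mathcal G}t^2\le2/q+\rho^2\mathcal I/q^2$, and Markov's inequality gives the claim. For $p=0$, delete $x'$, $\Omega$, $\beta$ and $B$ throughout.
\end{proof}

\subsubsection*{Polynomials with a prescribed posterior mean}

Write $(X,Y)$ for one pair $(X_j,Y_j)$, and let
\[
V=(I+X^\top X/\nu)^{-1}\preceq I .
\]
By conjugacy, $\Omega\mid X\sim W_p(\nu+n,V/\nu)$. For a polynomial $F$, let $|F|_1$ be the sum of the absolute values of its coefficients.

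\begin{lemma}\label{lem:poly}
Let $1\le k\le p$ and let $F$ be a polynomial of degree at most $k$. There is a nonrandom polynomial $Q$ with the following properties, where $\Lambda=C^k|F|_1$.
\begin{enumerate}
\item[(i)] $\|Q(\Omega)\|\le\Lambda$ on $\mathcal G$, and $\E(\|Q(\Omega)\|^2\mid X)\le\Lambda^2$.
\item[(ii)] $\Var(e^\top Q(\Omega)e'\mid X)\le\Lambda^2/\nu$ for all unit vectors $e,e'$.
\item[(iii)] $\E\,\|\E(Q(\Omega)\mid X)-F(V)\|^2\le\Lambda^2/\nu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $X$, write $\Omega=G^\top G$, where $G$ has $\nu+n\le2\nu$ independent $N(0,V/\nu)$ rows. Integrating the tail bound in (F1) gives an absolute constant $C_0\ge1$ with
\begin{equation}\label{eq:mom}
\E(\|\Omega\|^j\mid X)\le C_0^j,\qquad0\le j\le2p .
\end{equation}
For $\varphi(z)=\sum_j\varphi_jz^j$, define the norm $|\varphi|_*=\sum_j|\varphi_j|(2C_0)^j$.

Put $\hat t_i=\tr(\Omega^i)/\nu$ and $t_i=\E\hat t_i$. For $1\le i\le p$, \eqref{eq:mom} gives $0\le t_i\le\delta^2C_0^i$. The gradient of $\tr(G^\top G)^i$ in $G$ has squared Frobenius norm $4i^2\tr\Omega^{2i-1}$. Applying (F2) under the prior law of $\Omega$, we obtain
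\begin{equation}\label{eq:trace}
\{\E(\hat t_i-t_i)^2\}^{1/2}\le2iC_0^i/\nu .
\end{equation}

Next, integrate by parts in each row $g$ of $G$ in the expression $\Omega^{j+1}=\sum_g g\,(g^\top\Omega^j)$. Differentiating $g^\top$ yields $(\nu+n)\Omega^j$. Differentiating the $i$th factor of $\Omega^j$ yields $\Omega^j+\tr(\Omega^i)\Omega^{j-i}$. Hence
\begin{equation}\label{eq:haff}
\E(\Omega^{j+1}\mid X)=V\,\E\Big\{\Big(1+\frac{n+j}\nu\Big)\Omega^j+\sum_{i=1}^j\hat t_i\,\Omega^{j-i}\ \Big|\ X\Big\}.
\end{equation}
Define a linear map $\mathcal L$ on polynomials of degree at most $p$ by
\[
\mathcal Lz^j=\Big(1+\frac{n+j}\nu\Big)z^j+\sum_{i=1}^jt_i\,z^{j-i}.
\]
Then $|\mathcal L\varphi-\varphi|_*\le3\delta^2|\varphi|_*$. So $\mathcal L$ is invertible, and $\mathcal L^{-1}$ has norm at most $2$ and does not raise degrees. By \eqref{eq:haff},
\begin{equation}\label{eq:rec}
\E\{\Omega\varphi(\Omega)\mid X\}=V\,\E\{(\mathcal L\varphi)(\Omega)\mid X\}+V\mathcal R_\varphi,
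\end{equation}
where
\[
\mathcal R_\varphi=\sum_j\varphi_j\sum_{i=1}^j\E\{(\hat t_i-t_i)\Omega^{j-i}\mid X\}.
\]
The conditional Cauchy--Schwarz inequality, \eqref{eq:mom} and \eqref{eq:trace} give
\[
(\E\|\mathcal R_\varphi\|^2)^{1/2}\le\sum_j|\varphi_j|\,j(j+1)C_0^j/\nu\le2|\varphi|_*/\nu .
\]

Now set $Q_0=1$ and $Q_{j+1}(z)=z\,(\mathcal L^{-1}Q_j)(z)$ for $j<k$. Then $Q_j$ has degree at most $j$, and $|Q_j|_*\le(4C_0)^j$. Let $D_j=\E(Q_j(\Omega)\mid X)-V^j$. By \eqref{eq:rec},
\[
D_0=0,\qquad D_{j+1}=VD_j+V\mathcal R_{\mathcal L^{-1}Q_j}.
\]
Since $\|V\|\le1$, it follows that $(\E\|D_j\|^2)^{1/2}\le4(4C_0)^j/\nu$.

For $F=\sum_jF_jz^j$, take $Q=\sum_jF_jQ_j$. Then (iii) holds and $|Q|_*\le(4C_0)^k|F|_1$. Property (i) follows from \eqref{eq:mom} and from $\|\Omega\|\le2$ on $\mathcal G$. Finally, the gradient of $e^\top\Omega^je'$ in $G$ has Frobenius norm at most $2j\|\Omega\|^{j-1/2}$. By (F2), the conditional standard deviation of $e^\top\Omega^je'$ is at most $2jC_0^j/\sqrt\nu\le(2C_0)^j/\sqrt\nu$. Summing over the coefficients of $Q$ proves (ii).
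\end{proof}

\subsubsection*{The interpolating direction}

The next lemma is where the gap between $n$ and $p$ is used.

\begin{lemma}\label{lem:dir}
Under the assumptions of Theorem \ref{thm:main}(i), there are a vector $v=v(\Omega,\beta)$ and an event $\mathcal E$ determined by $(X,Y)$ such that
\[
\|v\|^2\le C^k/h^2\ \text{ on }\mathcal G,\qquad\Prob(\mathcal G\setminus\mathcal E)\le5e^{-\epsilon^2n/32}.
\]
Moreover, $w=Y-Xv$ and $\bar w=\E(w\mid X,Y)$ satisfy
\[
\E(1_{\mathcal E}\|\bar w\|^2)\le24n\omega^k+C^k,\qquad
\Cov(w\mid X,Y)\preceq C^kh^{-2}I_n\ \text{ on }\mathcal E .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a spectral gap.} Write $X=\Xi\Omega^{-1/2}$ with $\Xi$ standard Gaussian. By (F3), $XX^\top/\nu$ has the law of $W_1^{1/2}W_2^{-1}W_1^{1/2}$. Here $W_1\sim W_n(p,I)$ and $W_2\sim W_n(\nu',I)$ are independent, and $\nu'=\nu-p+n\in[p,\nu]$. Put
\[
a=(1+\epsilon/4)\sqrt{n/p}\le1-\epsilon/4,\qquad
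\lambda_\pm=\frac p{\nu'}\Big(\frac{1\pm a}{1\mp a}\Big)^2 .
\]
Let $\mathcal E$ be the event that the spectrum of $XX^\top/\nu$ lies in $[\lambda_-,\lambda_+]$ and $\|Y\|^2\le12n$. By (F1) with $t=\epsilon\sqrt n/4$, the first condition fails with probability at most $4e^{-\epsilon^2n/32}$. Given $(\Omega,\beta)\in\mathcal G$, the entries of $Y$ are i.i.d.\ centered normals of variance at most $3$. So the second condition then fails with probability at most $e^{-n/2}$. This proves the bound on $\Prob(\mathcal G\setminus\mathcal E)$.

Let $T=XX^\top(\nu I+XX^\top)^{-1}$ and $u_\pm=\lambda_\pm/(1+\lambda_\pm)$. Note that $\delta^2/4\le u_+\le1$. On $\mathcal E$ we have $\|X\|^2\le C\nu$, and the spectrum of $T$ lies in $[u_-,u_+]$. Since $u_-/u_+\ge\lambda_-/\lambda_+$,
\[
\|I-T/u_+\|\le1-\Big(\frac{1-a}{1+a}\Big)^4\le\min\{1-(\epsilon/8)^4,\ 8a\}.
\]
As $8a\le10\sqrt{n/p}$, this gives
\begin{equation}\label{eq:gap}
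\|I-T/u_+\|^2\le\omega\quad\text{on }\mathcal E .
\end{equation}

\emph{Step 2: the choice of $v$.} Given $(X,Y)$, the parameters $\Omega$ and $\beta$ are independent. The conditional law of $\Omega$ is the same as given $X$. The conditional law of $\beta$ is normal, with covariance at most $2h^2\nu^{-1}I$ and mean
\[
\hat\beta=(X^\top X+\nu h^{-2}I)^{-1}X^\top Y .
\]
On $\mathcal E$, $\|\hat\beta\|\le h^2\|X\|\|Y\|/\nu\le Ch^2$. Substituting $X^\top X=\nu(V^{-1}-I)$ gives
\begin{equation}\label{eq:ridge}
\{I+(h^{-2}-1)V\}\hat\beta=VX^\top Y/\nu .
\end{equation}
Define the polynomials
\[
\psi(u)=\frac{1-(1-u/u_+)^k}{u},\qquad F(z)=\psi(1-z)\,\{1+(h^{-2}-1)z\}.
\]
Then $F$ has degree at most $k$. From $\psi(u)=u_+^{-1}\sum_{i<k}(1-u/u_+)^i$ we get $|F|_1\le(2/u_+)^kh^{-2}$. Take $Q$ from Lemma \ref{lem:poly}, so that $\Lambda\le C^kh^{-2}$, and set
\[
v=Q(\Omega)\beta .
\]
On $\mathcal G$, $\|v\|\le3\delta h\Lambda\le C^k/h$.

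\emph{Step 3: the posterior mean.} We have $X(I-V)=TX$ and $XVX^\top/\nu=T$. With \eqref{eq:ridge}, these give $XF(V)\hat\beta=\psi(T)TY$. Hence
\[
\bar w=(I-T/u_+)^kY-X\{\E(Q(\Omega)\mid X)-F(V)\}\hat\beta .
\]
By \eqref{eq:gap}, the first term has squared norm at most $12n\omega^k$ on $\mathcal E$. By Lemma \ref{lem:poly}(iii), the second moment of the second term on $\mathcal E$ is at most $C\nu h^4\Lambda^2/\nu^2\le C^k$. This proves the bound on $\bar w$.

\emph{Step 4: the posterior covariance.} Let $e\in\R^n$ be a unit vector. Decompose the conditional variance of $(X^\top e)^\top Q(\Omega)\beta$ by conditioning further on $\Omega$. Parts (i) and (ii) of Lemma \ref{lem:poly} bound the two resulting terms. On $\mathcal E$ we obtain
\[
\Var(e^\top w\mid X,Y)\le\|X\|^2\Lambda^2\Big(\frac{2h^2}\nu+\frac{\|\hat\beta\|^2}\nu\Big)\le C^kh^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
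(i) Take $v$ from Lemma \ref{lem:dir}, and let $\mathcal E_j$ be its event for machine $j$. By \eqref{eq:J} and $\Prob(\mathcal G)\ge1/2$,
\begin{equation}\label{eq:split}
\E_{\mathcal G}\,w_j^\top J_jw_j\le2\,\E(1_{\mathcal E_j}w_j^\top J_jw_j)+2q\,\E(1_{\mathcal G\setminus\mathcal E_j}\|w_j\|^2).
\end{equation}
Given $(\Omega,\beta)\in\mathcal G$, the entries of $w_j$ are i.i.d.\ centered normals of variance at most $C^kh^{-2}$. By the Cauchy--Schwarz inequality,
\[
\E(1_{\mathcal G\setminus\mathcal E_j}\|w_j\|^2)\le C^kh^{-2}\,n\,e^{-\epsilon^2n/64}\le C^kh^{-2},
\]
after enlarging $C$.

For the first term of \eqref{eq:split}, condition on $(X_j,Y_j,B,\zeta,U)$. By \eqref{eq:key}, this fixes $J_j$. Since $(B,\zeta,U)$ is independent of $(\Omega,\beta,X_j,Y_j)$, the conditional law of $w_j$ is the one studied in Lemma \ref{lem:dir}. On $\mathcal E_j$, the conditional expectation of $w_j^\top J_jw_j$ is therefore
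\[
\bar w_j^\top J_j\bar w_j+\tr\{J_j\Cov(w_j\mid X_j,Y_j)\}\le q\|\bar w_j\|^2+C^kh^{-2}\tr J_j .
\]
The budget constraint applies on $\mathcal G$, and $\tr J_j\le nq$ always. Thus \eqref{eq:J} gives
\[
\sum_j\E\tr J_j\le2sb+3snq\,e^{-p/2}\le2sb+Csq .
\]
Collecting these bounds and using $p\le q/\epsilon$, we find
\[
\mathcal I\le48Nq\,\omega^k+C^kh^{-2}\{s(b+q)+q^2\}.
\]
Lemma \ref{lem:vt} now yields \eqref{eq:main}.

(ii) Here $\rho\le\delta$, and the family \eqref{eq:family} without $x'$ lies in $\mathcal H$. By \eqref{eq:J}, $\|J_j\|\le(q\tr J_j)^{1/2}$. Since $Y_j\sim N(0,\sigma^2I_n)$, the Cauchy--Schwarz inequality gives
\[
\mathcal I\le\sum_j(\E\|Y_j\|^4)^{1/2}(q\,\E\tr J_j)^{1/2}\le CN\sqrt{qb}.
\]
Apply Lemma \ref{lem:vt} with $p=0$.
\end{proof}

\subsection{Proofs in Section \ref{sec:upper}}\label{app:upper}

To send $u\in\R^d$ on a grid of width $\lambda$, draw a fresh public vector $\xi$ uniformly from $[-1/2,1/2]^d$. Transmit the integer vector nearest to $u/\lambda+\xi$. The center subtracts $\xi$ and multiplies by $\lambda$. It obtains $u+\lambda\xi'$, where $\xi'$ is uniform on the same cube and independent of $u$. There is a prefix-free code that spends at most $C\{1+\log(1+|z|)\}$ bits on an integer $z$. By Jensen's inequality, the expected length is at most
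\begin{equation}\label{eq:code}
C\sum_{l\le d}\{1+\log(1+\E u_l^2/\lambda^2)\}\le C\big(d+\E\|u\|^2/\lambda^2\big).
\end{equation}

Let $\Sigma_d$ be the covariance of the first $d$ features. Let $\theta^{[d]}$ be the population coefficient of $y$ on these features, padded with zeros. It is the projection of $\theta$ in the $\Sigma$-norm, so $\|\theta^{[d]}-\theta\|\le\kappa\tau_d$. The residual is normal, independent of these features, and of variance at most $1+\kappa$. By (F3), least squares from $n\ge(1+\epsilon)(d+1)$ observations is unbiased for $\theta^{[d]}$, with total variance at most $Cd/n$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
(i) The received vectors are independent, with mean $\theta^{[d]}$ and total variance at most $Cd/n$. This gives the risk bound. If $u$ is the local estimate, then
\[
1+n\E u_l^2\le(1+2n\theta_l^2)\{1+2n\E(u_l-\theta_l)^2\},\qquad
\sum_{l\le d}n\E(u_l-\theta_l)^2\le C(d+n\tau_d^2).
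\]
The length bound follows from the left side of \eqref{eq:code}.

(ii) Put $D=\theta^{[d]}-\theta^{[p]}$, so that $\|D\|\le2\kappa\tau_p$. The vector $\tilde\theta_j$ has mean $\theta^{[p]}$ and total variance at most $Cp/n$. Given $\tilde\theta_j$, the vector $g_j$ has mean $\Sigma_d(\theta^{[d]}-\tilde\theta_j)$ and total variance at most $C(1+\|\tilde\theta_j\|^2)d/n$. So $g_j$ has mean $\Sigma_dD$ and total variance at most $Cd/n$. Since $n\le d$, \eqref{eq:code} shows that steps (1) and (2) cost $Cd$ bits and step (3) costs $Cmd$ bits. By independence across machines,
\[
\E\|\bar\theta-\theta^{[p]}\|^2+\E\|\bar g-\Sigma_dD\|^2\le Cd/N .
\]

If $sm<C_1d$, the output is $\bar\theta$ and the risk bound follows. Suppose that $sm\ge C_1d$. The received feature vectors are i.i.d.\ and sub-Gaussian, with second moment matrix $\Sigma_d+I/12$. Hence
\[
\E\|(\hat\Sigma-\Sigma_d)D\|^2\le Cd\|D\|^2/(sm).
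\]
By (F4), the condition $\hat\Sigma\succeq I/(2\kappa)$ fails with probability at most $2e^{-csm}\le Cd/(sm)$. When it fails, $\hat\theta-\theta^{[d]}=(\bar\theta-\theta^{[p]})-D$. When it holds, $\|\hat\Sigma^{-1}\|\le2\kappa$ and
\[
\hat\theta-\theta^{[d]}=(\bar\theta-\theta^{[p]})+\hat\Sigma^{-1}\{(\bar g-\Sigma_dD)+(\Sigma_d-\hat\Sigma)D\}.
\]
Taking second moments and using $\|\theta^{[d]}-\theta\|\le\kappa\tau_d$ completes the proof.
\end{proof}

\subsection{Proofs in Section \ref{sec:finite}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Part (i) follows from Proposition \ref{prop:upper}(i), because $\tau_d=0$ and $\sum_l\log(1+n\theta_l^2)\le d\log(1+n/d)$. Part (iii) follows from Proposition \ref{prop:upper}(ii) with $m=\min\{n,\lfloor b/(Cd)\rfloor\}$.

For (ii), note that $1\le\Delta\le n$ and $(d/N)\Delta\le1$. The claim is trivial if $d<8/\epsilon$ or $r>1/4$. Otherwise put
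\[
q=\lfloor\epsilon d/2\rfloor,\qquad p=d-q,\qquad h=1/2,\qquad\rho=2r .
\]
Then $\mathcal H\subset\mathcal M_d$, and Theorem \ref{thm:main}(i) applies with $\epsilon/4$ in place of $\epsilon$. Since $q\asymp d\le b$ and $1+sb/d^2\le2N/(d\Delta)$, it gives
\[
\CP(r;\mathcal M_d)\le\frac Cd+Cr^2\,\frac Nd\Big(\omega^k+\frac{K^k}\Delta\Big).
\]
Choose
\[
k=\max\Big\{1,\Big\lceil\frac{\log\Delta}{\log(K/\omega)}\Big\rceil\Big\}\le p,\qquad
\gamma_0=\frac{\log(1/\omega)}{\log(K/\omega)} .
\]
Then $\omega^k+K^k/\Delta\le(1+K)\Delta^{-\gamma_0}$. Since $\omega$ is bounded away from one, $\gamma_0\ge c$. Since $\omega\le200n/d$ and $K\ge200$, we also have $1-\gamma_0\le\log K/\log(d/n)$. This proves (ii).

If $n\le d^{1-\epsilon}$, then $\Delta^{1-\gamma}\le d^{C/(\epsilon\log d)}$, which is bounded. Also $(d/N)\Delta=\min\{1,d^2/(sb)\}$. For large $d$, part (ii) gives $\CP(r;\mathcal M_d)\le1/2$ at $r^2=c(d/N)\Delta$. So the worst-case risk is at least $r^2/2$, which matches (iii).
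\end{proof}

\subsection{Proofs in Section \ref{sec:np}}

\begin{proof}[Proof of Theorem \ref{thm:np}]
On $\mathcal S_\alpha$ we have $\tau_d^2\le(d+1)^{-2\alpha}$. In particular, $\tau_{\lfloor n/8\rfloor}^2\le Cn^{-2\alpha}$.

\emph{Part (i).} If $n\ge\epsilon d_N$, use averaging with $d=\min\{\lfloor d_N\rfloor,\lfloor n/4\rfloor\}\asymp d_N$. Its risk is at most $Cr_N^2$. Since $n\le N\le Cd^{2\alpha+1}$, we have $n\tau_d^2\le Cd$ and
\[
\sum_{l\le d}\log(1+n\theta_l^2)\le\sum_{l\le d}\log(1+nl^{-2\alpha-1})+\sum_{l\le d}l^{2\alpha+1}\theta_l^2\le Cd .
\]
So the budget is $Cd_N$. If $n\le d_N$, use corrected averaging with $d=\lceil d_N\rceil$ and $m=\lceil n^{1-2\alpha}\rceil$. Then $n^{-2\alpha}d/(sm)\le d/N$, and Proposition \ref{prop:upper}(ii) gives the claim.

\emph{Part (iii), upper bound.} Use corrected averaging with $d=\lceil d_N/A\rceil\ge n$ and $m=\min\{n,\lceil b/d\rceil\}$. The budget is at most $Cb$, and the risk is at most
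\[
C\big[A^{2\alpha}r_N^2+n^{-2\alpha}\min\{1,d^2/(sb)\}\big].
\]
If $A=d_N/n$, then $n^{-2\alpha}=A^{2\alpha}r_N^2$. Otherwise $A^{2\alpha+2}=d_Nn^{1-2\alpha}/b$, and then $n^{-2\alpha}d^2/(sb)\le4A^{2\alpha}r_N^2$.

\emph{Part (iii), lower bound.} Put $\lambda=1+\log A$ and $H=\lceil100e^{\sqrt\lambda}\rceil$. Choose
\[
p=Hn,\qquad q=\lceil Hd_N/A\rceil\ge p,\qquad h=\tfrac12p^{-\alpha},\qquad\rho=2r,\qquad k=\lceil2\sqrt\lambda\rceil\le p .
\]
If $\rho>\frac12(2q)^{-\alpha}$, then $r^2\ge cH^{-2\alpha}A^{2\alpha}r_N^2$ and the claimed bound exceeds one. Otherwise $\mathcal H\subset\mathcal S_\alpha$, and we apply Theorem \ref{thm:main}(i) with $\epsilon=1/2$.

Write $Z=(A^{2\alpha}r_N^2)^{-1}$. We have $\omega^k\le e^{-2\lambda}\le A^{-2}$ and $q\ge d_N/A$. Together with the two upper bounds on $A$ in its definition, these give
\[
\frac Nq\,\omega^k\le\frac1{Ar_N^2}\le Z,\qquad n^{2\alpha}\le Z,\qquad
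\frac{n^{2\alpha}sb}{q^2}\le\frac{A^2}{r_N^2}\cdot\frac{b}{d_Nn^{1-2\alpha}}\le Z .
\]
Also $h^{-2}=4H^{2\alpha}n^{2\alpha}$ and $b+q\le3Hb$. So the expression in braces in \eqref{eq:main} is at most $CK^kH^{2\alpha+1}Z\le e^{C\sqrt\lambda}Z$. Finally, $A\le n^{1/2}\le d_N^{1/2}$, so $q\ge d_N^{1/2}$.

\emph{Part (ii).} By passing to subsequences, we may assume that $b=o(d_N)$ or $b\gtrsim d_N$. In the first case, take $p=0$, $\rho=2Lr_N$ and $q=\lfloor(2L)^{-1/\alpha}d_N\rfloor$. Then $\mathcal H\subset\mathcal S_\alpha$, and Theorem \ref{thm:main}(ii) bounds the coverage by $O(1/d_N+\sqrt{b/d_N})\to0$.

In the second case, $b=o(b_N^*)$ forces $\alpha<1/2$, $n\to\infty$ and $n/d_N\to0$. Replace $b$ by $\max(b,d_N)$, which is still $o(b_N^*)$. Then $A\to\infty$, and part (iii) with $r=Lr_N$ gives the claim.
\end{proof}

\subsection{Proofs in Section \ref{sec:bayes}}

\begin{proof}[Proof of Corollary \ref{cor:bayes}]
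We first show that $\CP(Lr^*)\to0$ for every estimator. In case (b) this is Theorem \ref{thm:np}(ii). In case (a), pass to a subsequence along which $n$ either diverges or stays bounded. If $n\to\infty$, apply Theorem \ref{thm:finite}(ii) with budget $\max(b,d)$, for which $\Delta\to\infty$. If $n$ is bounded, then $b=o(d)$, and Theorem \ref{thm:main}(ii) applies with $q=d$ and $\rho=2Lr^*$.

For the first conclusion, let $\hat\theta$ be the center of $\hat R$. For the second, let $\hat\theta$ be a draw from $\hat\Pi$, generated from additional randomness included in $U$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS15} Arjevani, Y. and Shamir, O. (2015). Communication complexity of distributed convex learning and optimization. \emph{NeurIPS} 28.

\bibitem{BHO20} Barnes, L. P., Han, Y. and \"Ozg\"ur, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21.

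\bibitem{BGMNW16} Braverman, M., Garg, A., Ma, T., Nguyen, H. L. and Woodruff, D. P. (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}.

\bibitem{CW22} Cai, T. T. and Wei, H. (2022). Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. \emph{Ann. Statist.} 50.

\bibitem{CLZ17} Chang, X., Lin, S.-B. and Zhou, D.-X. (2017). Distributed semi-supervised learning with kernel ridge regression. \emph{J. Mach. Learn. Res.} 18.

\bibitem{DS20} Dobriban, E. and Sheng, Y. (2020). WONDER: weighted one-shot distributed ridge regression in high dimensions. \emph{J. Mach. Learn. Res.} 21.

\bibitem{DS21} Dobriban, E. and Sheng, Y. (2021). Distributed linear regression by averaging. \emph{Ann. Statist.} 49, 918--943.

\bibitem{GL95} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

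\bibitem{HHS22} Hadji, A., Hesselink, T. and Szab\'o, B. (2022). Optimal recovery and uncertainty quantification for distributed Gaussian process regression. arXiv:2205.03150.

\bibitem{Haff79} Haff, L. R. (1979). An identity for the Wishart distribution with applications. \emph{J. Multivariate Anal.} 9, 531--544.

\bibitem{JLY19} Jordan, M. I., Lee, J. D. and Yang, Y. (2019). Communication-efficient distributed statistical inference. \emph{J. Amer. Statist. Assoc.} 114.

\bibitem{KV18} Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. \emph{NeurIPS} 31.

\bibitem{LSC18} Liu, M., Shang, Z. and Cheng, G. (2018). How many machines can we use in parallel computing for kernel ridge regression? arXiv:1805.09948.

\bibitem{M82} Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

\bibitem{SSG21} Salehkaleybar, S., Sharifnassab, A. and Golestani, S. J. (2021). One-shot federated learning: theoretical limits and algorithms to achieve them. \emph{J. Mach. Learn. Res.} 22.

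\bibitem{Scott16} Scott, S. L., Blocker, A. W., Bonassi, F. V., Chipman, H. A., George, E. I. and McCulloch, R. E. (2016). Bayes and big data: the consensus Monte Carlo algorithm. \emph{Int. J. Manag. Sci. Eng. Manag.} 11.

\bibitem{SSZ14} Shamir, O., Srebro, N. and Zhang, T. (2014). Communication-efficient distributed optimization using an approximate Newton-type method. \emph{ICML}.

\bibitem{SC17} Shang, Z. and Cheng, G. (2017). Computational limits of a distributed algorithm for smoothing spline. \emph{J. Mach. Learn. Res.} 18.

\bibitem{SHC19} Shang, Z., Hao, B. and Cheng, G. (2019). Nonparametric Bayesian aggregation for massive data. \emph{J. Mach. Learn. Res.} 20. arXiv:1508.04175.

\bibitem{SLD18} Srivastava, S., Li, C. and Dunson, D. B. (2018). Scalable Bayes via barycenter in Wasserstein space. \emph{J. Mach. Learn. Res.} 19.

\bibitem{SvZ20} Szab\'o, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. \emph{Ann. Statist.} 48.

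\bibitem{V12} Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, 210--268. Cambridge University Press.

\bibitem{YGH25} Yuan, D., Guo, T. and Huang, Z. (2025). Distributed nonparametric estimation: from sparse to dense samples per terminal. arXiv:2501.07879.

\bibitem{ZDJW13} Zhang, Y., Duchi, J. C., Jordan, M. I. and Wainwright, M. J. (2013). Information-theoretic lower bounds for distributed statistical estimation with communication constraints. \emph{NeurIPS} 26.

\bibitem{ZDW15} Zhang, Y., Duchi, J. C. and Wainwright, M. J. (2015). Divide and conquer kernel ridge regression: a distributed algorithm with minimax optimal rates. \emph{J. Mach. Learn. Res.} 16.

\bibitem{ZL18} Zhu, Y. and Lafferty, J. (2018). Distributed nonparametric regression under communication constraints. \emph{ICML}.

\end{thebibliography}

\end{document}
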